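\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\OO}{{\rm O}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\Eis}{{\rm Eis}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\aInd}{{}^{\rm a}{\rm Ind}}
\newcommand{\dual}{{\sf v}}
\newcommand{\tw}[1]{{}^{\tau}\!#1}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

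\begin{document}

\title[Ratios of critical values]{Stokes' theorem and ratios of critical
values of Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harder and Raghuram on ratios of
successive critical values of Rankin--Selberg $L$-functions for
$\GL_n\times\GL_{n'}$ over $\Q$, with $n$ even and $n'$ odd. It compares two
actions of $\Aut(\C)$ on the cohomology of an induced representation. Stokes'
theorem for a truncated Eisenstein series replaces the study of the
Borel--Serre boundary, and no combinatorial lemma is needed. \\
R\'esum\'e: Nous donnons une d\'emonstration courte du th\'eor\`eme de Harder
et Raghuram sur les quotients de valeurs critiques cons\'ecutives. La formule
de Stokes, appliqu\'ee \`a une s\'erie d'Eisenstein tronqu\'ee, remplace
l'\'etude du bord de Borel--Serre, et aucun lemme combinatoire n'intervient.
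\end{abstract}

\maketitle

\section{The general setting}

Let $G=\GL_k/\Q$, $\g=\gl_k$ and $K=\SO(k)\R_{>0}$, and let $E$ be an
irreducible algebraic representation of $G$. Let $R=MU$ be either $G$ or a
standard maximal parabolic subgroup, and put $K_M=K\cap M(\R)$. For neat
levels consider
$$
Y_R=R(\Q)\backslash G(\A)/KK_f,\qquad S^M=M(\Q)\backslash M(\A)/K_MK_f^M .
$$
The map $Y_R\to Y_G=S^G$ is a covering of complete oriented Riemannian
manifolds. We take cohomology over $\C$, in the limit over all levels. Since
$E$ is defined over $\Q$, each $\tau\in\Aut(\C)$ acts $\tau$-linearly on
$H^\bullet(Y_R,E)$. This action commutes with $\pi_0(G(\R))\times G(\A_f)$ and
with the pull-back $\xi\mapsto\xi_R$ from $Y_G$ to $Y_R$.

We abbreviate $H^\bullet(\g,K;V\otimes E)$ to $H^\bullet(V\otimes E)$.
Differential forms on $Y_R$ are the cochains for
$V=C^\infty(R(\Q)\backslash G(\A))$. Averaging over $U(\Q)\backslash U(\A)$
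preserves the class of a closed form. So the pull-back is computed by the
constant term along $R$, which we also indicate by a subscript $R$. We need
three standard facts.

\smallskip
(A) Let $\aInd$ be unnormalized induction. For an
$(\fm,K_M)\times M(\A_f)$-module $V$ we have, naturally in $V$,
\begin{equation}\label{eqn:ind}
H^q(\aInd_R^G V\otimes E)=\bigoplus_l\aInd_{R(\A_f)}^{G(\A_f)}
H^{q-l}\bigl(\fm,K_M;V\otimes H^l(\fu,E)\bigr).
\end{equation}
The map evaluates a cochain at $g_\infty=1$, restricts it to the Lie algebra
of $R$, and projects $\wedge^\bullet\fu^*\otimes E$ to its cohomology by an
$M$-equivariant splitting defined over $\Q$. For
$V=C^\infty(M(\Q)\backslash M(\A))$ it expresses $H^\bullet(Y_R,E)$ through the
groups $H^\bullet(S^M,H^l(\fu,E))$, compatibly with $\Aut(\C)$. (See
Borel--Wallach \cite[III.2--3]{BW} and Schwermer \cite[\S\S1--2]{Sc}. The
compatibility holds because a rational element of
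$\wedge^\bullet\fu^*\otimes E$ is a polynomial form on $U(\R)$ with rational
coefficients.)

\smallskip
(B) The forms whose coefficients are functions of uniform moderate growth on
$U(\A)M(\Q)\backslash G(\A)$ compute $H^\bullet(Y_R,E)$. We call such forms
{\it moderate}. For $R=G$ this is Borel \cite[3.2]{Bo}. For $R\ne G$,
(\ref{eqn:ind}) reduces it to the same theorem for $M$. The extra factor $\R$
in $S^M$ is harmless, since integration along it preserves the growth
condition.

\smallskip
(C) Let $\omega$ be a smooth form of degree $\dim Y-1$ on a complete oriented
Riemannian manifold $Y$. If $\omega$ and $d\omega$ are integrable, then
$\int_Yd\omega=0$. (See Gaffney \cite{Ga}.)

\section{Cuspidal representations of $\GL_n$ and their relative periods}
\label{sec:periods}

Write $\sigma(l)=\sigma\otimes|\det|^l$, and $\times$ for normalized
induction. For an integer $\ell\geq1$ let
$D_\ell\subset\sgn^{\ell+1}|\ |^{\ell/2}\times|\ |^{-\ell/2}$ be the discrete
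series representation, spanned by the $\SO(2)$-weights $\nu$ with $|\nu|>\ell$.

Let $\sigma$ be a cuspidal representation of $\GL_k(\A)$ with
$H^\bullet(\sigma\otimes E_\lambda)\neq0$, where $E_\lambda$ has highest weight
$\lambda$. The following is in Clozel \cite[3.13, 3.14, 3.19, 4.9]{Cl}. We have
\begin{equation}\label{eqn:infty}
\sigma_\infty\cong D_{\ell_1}(x)\times\dots\times D_{\ell_{[k/2]}}(x)
\quad\bigl(\times\ \sgn^e|\ |^x\ \text{ if $k$ is odd}\bigr),
\end{equation}
where $x$ and $\ell_1>\ell_2>\cdots$ are determined by $\lambda$, and
$\sigma(-x)$ is unitary. Let $\cL=\{\pm\ell_i/2\}$, with $0$ adjoined if $k$ is
odd. The infinitesimal character $x+\cL$ lies in $\frac{k-1}2+\Z$. The lowest
nonzero cohomology $H(\sigma):=H^{[k^2/4]}(\sigma\otimes E_\lambda)$ injects
into the cohomology of $S^G$. For even $k$ it is the sum of two
$\pi_0(G(\R))$-eigenspaces $H(\sigma)_\pm\cong\sigma_f$. For odd $k$ it is one
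copy of $\sigma_f$, on which $\pi_0(G(\R))$ acts by a sign; this sign and
$\lambda$ determine $\sigma_\infty$. Finally, cuspidal cohomology is defined
over $\Q$.

We write $\sigma_f\in\Coh(\GL_k,\lambda)$ for an absolutely irreducible
summand of cuspidal cohomology over a number field $F$. For the regular
weights of \cite{HR11}, cuspidal and inner cohomology coincide, so this agrees
with the notation there. An embedding $\iota:F\to\C$ turns $\sigma_f$ into the
finite part of a cuspidal representation $\sigma$. {\it We fix $\iota$ and
$\tau\in\Aut(\C)$. A left superscript $\tau$ marks the object attached to
$\tau\iota$ in place of $\iota$.} Thus $\tau$ maps $H(\sigma)$ onto
$H(\tw\sigma)$ and preserves signs, whence $\tw\sigma_\infty\cong\sigma_\infty$.

There is a second way to pass from $H(\sigma)$ to $H(\tw\sigma)$. The
$K$-finite vectors of a principal series of $\GL_k(\R)$ are polynomial
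functions on $\OO(k)$. Let $t_\infty$ apply $\tau$ to their coefficients. It
commutes with $\OO(k,\Q)$. If the inducing exponents are rational, it also
commutes with $\gl_k(\Q)$, because $\gl_k$ is the sum over $\Q$ of
$\mathfrak{so}_k$ and the Borel subalgebra. By (\ref{eqn:infty}),
$\sigma_\infty$ lies in such a principal series. It is cut out by the vanishing
of the weights $|\nu|\le\ell_i$ for the left action of the $i$-th block
$\SO(2)$, so it is stable under $t_\infty$. Tensoring with the natural maps
$t_p:\sigma_p\to\sigma_p\otimes_{\C,\tau}\C$ gives a $\tau$-linear bijection
$$
t:\sigma\to\tw\sigma
$$
commuting with $\gl_k(\Q)$, $\OO(k,\Q)$ and $\GL_k(\A_f)$. Together with the
action of $\tau$ on $\g$ and $E_\lambda$, it induces
$t:H(\sigma)\to H(\tw\sigma)$. By Schur's lemma there are nonzero constants
such that
\begin{equation}\label{eqn:c}
t=c_\pm\,\tau\ \text{ on }H(\sigma)_\pm\quad(k\text{ even}),\qquad
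t=c\,\tau\ \text{ on }H(\sigma)\quad(k\text{ odd}).
\end{equation}

Now let $k=n$ be even. Let $J$ act on the weight $\nu$ of $D_\ell$ by
$i\,\sgn(\nu)$. It commutes with $\gl_2$ and anticommutes with reflections.
Hence
$$
(jf)(g)=\sgn(\det g)\,(J\otimes\dots\otimes J)f(g)
$$
is a $(\g,K)$-automorphism of (\ref{eqn:infty}) that anticommutes with
reflections. So $j$ maps $H(\sigma)_+$ onto $H(\sigma)_-$. On the weights
$\pm\nu$ we have $J=X/|\nu|$, with $X$ the standard generator of
$\mathfrak{so}_2(\Q)$. Therefore $j$ commutes with $t$.

\begin{defn}
Choose an $F$-rational Hecke isomorphism $T^{\rm arith}$ from the $+$ to the
$-$ occurrence of $\sigma_f$ in degree $n^2/4$. The relative period
$\Omega=\Omega(\sigma_f,\iota)\in\C^\times$ is given by
$\Omega\, j=T^{\rm arith}\otimes_{F,\iota}\C$ on $H(\sigma)_+$.
\end{defn}

For $v\in H(\sigma)_+$, the rationality of $T^{\rm arith}$ and (\ref{eqn:c})
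give
$\tw\Omega\,j\tau v=\tau(\Omega\,jv)=\tau(\Omega)\,c_-^{-1}\,jtv
=\tau(\Omega)\,c_-^{-1}c_+\,j\tau v$. Hence
\begin{equation}\label{eqn:period}
\tw\Omega/\tau(\Omega)=c_+/c_- .
\end{equation}

\begin{rem}
The definition in \cite{HR11} uses a consistent pair of archimedean generators
$\omega_\pm$, which is not written down there. We take $\omega_-=j\omega_+$, so
that $j$ is the map $T^{\rm trans}$. On the two constituents of the
$(\g,K)$-module $\sigma_\infty$ it acts by $\pm i^{n/2}$, which is the
normalization of \cite[Chapter 5]{HR20}. Rational structures on
$\sigma_\infty$ are due to Harder \cite{Ha14} and Januszewski \cite{Ja}.
\end{rem}

\section{The $L$-function for $\GL_n\times\GL_{n'}$ and its critical points}

Let $\sigma_f\in\Coh(\GL_n,\lambda)$ and $\sigma'_f\in\Coh(\GL_{n'},\lambda')$
be defined over $F$, with $n$ even and $n'$ odd. Put $N=n+n'$. The data
$x',\cL',t',c'$ belong to $\sigma'$, and $\epsilon'$ is the sign of
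$H(\sigma')$. Let
$$
\Lambda(s)=\Lambda(\sigma_f\times\sigma_f'^{\dual},\iota,s)=\prod_vL_v(s)
$$
be the completed Rankin--Selberg $L$-function, and let
$\Lambda^\dual(s)=\prod_vL_v^\dual(s)$ be that of $\sigma'\times\sigma^\dual$.
Fix $m\in\frac12+\Z$. We use the following properties of $\Lambda$, and their
counterparts for $\Lambda^\dual$.

\smallskip
(L1) Since $n\neq n'$, the function $\Lambda$ is entire. It has no zero in
${\rm Re}(s+x-x')\geq1$. It satisfies $\Lambda(s)=Wq^{-s}\Lambda^\dual(1-s)$,
where $W\in\C^\times$ and the conductor $q$ is a positive integer. (See
Cogdell \cite{Co} and Shahidi \cite{Sh}.)

\smallskip
(L2) We have $\tw q=q$, and $\tw L_p(m+s)$ is obtained from $L_p(m+s)$ by
applying $\tau$ to its coefficients as a rational function of $p^{-s}$. Indeed,
the local Langlands correspondence for $\GL_k$, twisted by $|\ |^{(1-k)/2}$,
commutes with $\Aut(\C)$ (see Henniart \cite[\S7]{He}), and
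$m+\frac{n-n'}2\in\Z$.

\smallskip
A half-integer is {\it critical} if it is a pole of neither $L_\infty(s)$ nor
$L^\dual_\infty(1-s)$. Put $\delta=m+x-x'$ and
$\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. By (\ref{eqn:infty}),
\begin{equation}\label{eqn:gamma}
L_\infty(m+s)=\prod\Gamma_\C(s+\delta+|a-a'|),\qquad
L^\dual_\infty(-m+s)=\prod\Gamma_\C(s-\delta+|a-a'|),
\end{equation}
where $(a,a')$ runs over the $nn'/2$ elements of $(\cL\times\cL')/\pm1$. The
numbers $m+x+a$ and $x'+a'$ are integers, and hence so are
$\pm\delta+|a-a'|$. If $m$ and $m+1$ are critical, both products are finite at
$s=0$. This means that
\begin{equation}\label{eqn:gap}
|\delta|<|a-a'|\qquad\text{for all }a\in\cL,\ a'\in\cL'.
\end{equation}

\section{The theorem on ratios of critical values}

\begin{thm}\label{thm:main}
Suppose that $m=m_0+\frac12$ and $m+1$ are critical. Put
$\epsilon_m=(-1)^{m_0}$ and $\epsilon_{\sigma'}=(-1)^{(N+1)/2}\epsilon'$. Then
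$\Lambda(m)$ and $\Lambda(m+1)$ are not both zero, and
$$
\mathcal R(\iota)=\Omega(\sigma_f,\iota)^{-\epsilon_m\epsilon_{\sigma'}}\,
\frac{\Lambda(\sigma_f\times\sigma_f'^{\dual},\iota,m)}
{\Lambda(\sigma_f\times\sigma_f'^{\dual},\iota,m+1)}\ \in\ \C\cup\{\infty\}
$$
satisfies $\tau(\mathcal R(\iota))=\mathcal R(\tau\iota)$ for all $\iota$ and
all $\tau\in\Aut(\C)$. In particular, if the denominator is nonzero, then
$\mathcal R(\iota)$ lies in $\iota(F)$ and is equivariant under
${\rm Gal}(\bar\Q/\Q)$.
\end{thm}

By (L1) the denominator can vanish only if $m+1$ is the central point. The
theorem then says that it vanishes for all $\iota$ or for none.

\begin{rem}
Harder and Raghuram announced this theorem in \cite{HR11}, for regular weights
and subject to a combinatorial lemma. The case $(n,n')=(2,1)$ is in Harder
\cite{Ha10}. The full proof, over totally real fields and with Weselmann's
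proof of the lemma, is in \cite{HR20}. HosseiniJafari \cite{Ho} has since
extended the lemma to split groups by a root-theoretic argument. For the local
operators in other settings see Raghuram \cite{Ra} and Raghuram--Zou \cite{RZ}.

From \cite{HR11,HR20} we keep the central idea, which is to read the ratio off
the constant term of an Eisenstein series on $\GL_N$. We also keep their use of
the local results of Speh and of M\oe glin--Waldspurger. The reduction to rank
one in Lemma~\ref{lem:local} follows Harder \cite{Ha14}.
Proposition~\ref{prop:stokes} stands in for the isotropy argument of
\cite{HR20}; duality arguments of this kind go back to Harder \cite{Ha75}.

Three parts of the known proof drop out. The first is the cohomology of the
Borel--Serre boundary, with its spectral sequence and the Manin--Drinfeld
splitting: our truncated Eisenstein series sees only two parabolic subgroups,
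so no Hecke projector is needed. The second is the combinatorial lemma, since
we never need to know the degree in which we work. The third is the
construction of generators for the cohomology of the induced representations
and their transport through the intertwining operator: the constants
(\ref{eqn:c}) carry all that is needed.
\end{rem}

\section{Eisenstein series and the proof of Theorem~\ref{thm:main}}

Let $G=\GL_N$, and let $P$ and $Q$ be the standard parabolic subgroups of types
$(n,n')$ and $(n',n)$. Put
$\eta=\epsilon_m\epsilon_{\sigma'}=(-1)^{m+N/2}\epsilon'$ and
\begin{align*}
I_P&=\sigma(m)\times\sigma'
=\aInd_P^G\bigl(\sigma(m+\tfrac{n'}2)\otimes\sigma'(-\tfrac n2)\bigr),\\
I_Q&=\sigma'\times\sigma(m)
=\aInd_Q^G\bigl(\sigma'(\tfrac n2)\otimes\sigma(m-\tfrac{n'}2)\bigr).
\end{align*}
For $R=P,Q$ we regard $f\in I_R$ as a function with values in
$\sigma\otimes\sigma'$ or, evaluating cusp forms at $1$, as a function on
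$U(\A)M(\Q)\backslash G(\A)$. The four twists on the right are integers, so the
twisting characters are rational on the finite ad\`eles. Therefore
$$
(t_Rf)(g)=(t\otimes t')f(g),\qquad g\in\OO(N,\Q)\times G(\A_f),
$$
defines a $\tau$-linear map $t_R:I_R\to\tw I_R$. It is a product of local maps.
Its real component is the restriction of $t_\infty$ from a principal series of
$\GL_N(\R)$.

\begin{lemma}\label{lem:coh}
The representations $I_{P,\infty}$ and $I_{Q,\infty}$ are irreducible. There is
an $E$ such that $H^\bullet(I_P\otimes E)$ and $H^\bullet(I_Q\otimes E)$ are
nonzero and begin in the same degree $b$. For $R=P,Q$, the space
$H^b(I_R\otimes E)$ injects into $H^b(Y_R,E)$, and $\tau$ maps it onto
$H^b(\tw I_R\otimes E)$. On these spaces
$$
t_P=c_\eta c'\,\tau,\qquad t_Q=c_{-\eta}c'\,\tau .
$$
\end{lemma}

\begin{proof}
Attach the interval $[y-\ell/2,\,y+\ell/2]$ to $D_\ell(y)$, and the point $y$
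to $\sgn^e|\ |^y$. By Speh's criterion, a product of such representations is
irreducible if the intervals are pairwise strictly nested. (See
\cite[Theorem 10b]{Mo} or \cite[Theorem 2]{Pr}.) Here they are, by
(\ref{eqn:gap}). So $I_{P,\infty}$ and $I_{Q,\infty}$ are irreducible. They have
the same character, so they are isomorphic and have cohomology in the same
degrees.

By (\ref{eqn:gap}) again, the $N$ integers $m+x+a$ and $x'+a'$ are distinct. As
$N$ is odd, they form the infinitesimal character of $E^\dual$ for some
$E=E_\mu$. By Kostant's theorem, $H^\bullet(\fu,E)$ is the sum of the irreducible
$M$-modules with highest weights $w(\mu+\rho)-\rho$, where $w(\mu+\rho)$ runs
over the $M$-dominant rearrangements of $\mu+\rho$. Exactly one of them has
infinitesimal character opposite to that of the unnormalized inducing
representation. By Wigner's lemma it alone contributes to (\ref{eqn:ind}). The
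K\"unneth formula now shows that the lowest cohomology of $I_P$ is induced from
$$
\bigl(H(\sigma(m+\tfrac{n'}2))\otimes H(\sigma'(-\tfrac n2))\bigr)^{\pi_0(K_M)}.
$$
This space injects into the cohomology of $S^M$. By (A), both $t_P$ and $\tau$
act through their actions on its two factors.

Multiplication by $|\det|^l$ maps $H(\sigma)$ onto $H(\sigma(l))$ and multiplies
signs by $(-1)^l$. It commutes with $t$. It also commutes with $\tau$, because
it is the cup product with the rational section
$\sgn(\det g_\infty)^l|\det g_f|^l$ of the local system $\det^{-l}$. The group
$\pi_0(K_M)$ has order two and is generated by a pair of reflections. Its
invariants are therefore the twist of $H(\sigma)_\epsilon\otimes H(\sigma')$,
where $\epsilon\,(-1)^{m+n'/2}\,\epsilon'(-1)^{n/2}=1$, that is,
$\epsilon=\eta$. For $Q$ the total twist changes by the odd integer $n-n'$, so
$\epsilon=-\eta$. Now apply (\ref{eqn:c}).
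\end{proof}

{\it Until the last paragraph of the paper we assume $\delta\geq0$.} Extend
$f\in I_P$ to the section $f_s\in\sigma(m+s)\times\sigma'$ with the same
restriction to $\OO(N)\GL_N(\hat\Z)$. The standard intertwining operator is
$$
A(s)f(g)=\int_{U_Q(\A)}f_s(wug)\,du,\qquad
w=\begin{pmatrix}0&1_n\\1_{n'}&0\end{pmatrix},
$$
where we use Lebesgue measure on $\R$ and give $\Z_p$ volume one. It factors as
$$
A(s)=\frac{\Lambda(m+s)}{\Lambda(m+s+1)}\bigotimes_vB_v(s),\qquad
B_v(s)=\frac{L_v(m+s+1)}{L_v(m+s)}A_v(s).
$$
Each $B_p(s)$ is rational in $p^{-s}$, and almost all of them preserve the
normalized spherical vector. Every $B_v(s)$ is holomorphic and nonzero for
${\rm Re}(s+\delta)\geq0$, because $\sigma_v(-x)$ and $\sigma'_v(-x')$ are unitary
and generic. (See M\oe glin--Waldspurger \cite[I.1, Proposition I.10]{MW89}.) By
(L1), $A(s)$ is holomorphic at $0$, with value
$$
A=rB,\qquad r=\Lambda(m)/\Lambda(m+1),\qquad B=\otimes_vB_v(0).
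$$
By irreducibility $B_\infty(0)$ is an isomorphism. Hence $B$ is nonzero on
$H^b(I_P\otimes E)$.

The Eisenstein series of $f_s$ has constant term $f_s$ along $P$, $A(s)f$ along
$Q$, and zero along the other proper standard parabolic subgroups. It is
holomorphic wherever these are. (See \cite[II.1.7, I.4.10]{MW95}.) Its value at
$s=0$ is thus an equivariant map $\Eis$ from $I_P$ to automorphic forms, with
\begin{equation}\label{eqn:const}
\Eis(f)_P=f,\qquad\Eis(f)_Q=Af .
\end{equation}
The same construction applies, with $P$ and $Q$ exchanged, to the
contragredient $I_Q^\dual=\sigma'^\dual\times\sigma^\dual(-m)$. Indeed, the
difference of its exponents is again $\delta$.

We shall show that $B$ commutes with $t$ and that $A$ commutes with $\tau$.

\begin{lemma}\label{lem:local}
We have $t_Q\circ B=\tw B\circ t_P$.
\end{lemma}

\begin{proof}
We check this at each place. At $p$, write
$u=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ and let $\|X\|$ be
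the largest absolute value of a maximal minor of $(1_{n'}\ X)$. For
$\kappa\in\GL_N(\Z_p)$ and ${\rm Re}(s)$ large,
$$
A_p(s)f(\kappa)=\sum_{\nu\geq0}p^{-\nu s}\int_{\|X\|=p^\nu}f(wu\kappa)\,dX .
$$
The domains are compact and open. So each coefficient is a finite $\Q$-linear
combination of values of $f$, and its formation commutes with
$t_p\otimes t'_p$. By (L2) the same holds for the Taylor coefficients of
$B_p(s)f(\kappa)$ in $p^{-s}$. This is a rational function without a pole at
$p^{-s}=1$, so the same holds for its value there.

At the real place, it suffices to show that $B_\infty(s)$ sends polynomials on
$\OO(N)$ with coefficients in $\Q$ to polynomials with coefficients in $\Q(s)$.
By (\ref{eqn:gamma}), $L_\infty(m+s)/L_\infty(m+s+1)$ lies in
$\pi^{nn'/2}\Q(s)^\times$. So we must prove this for $\pi^{-nn'/2}A_\infty(s)$.

On the ambient principal series, $A_\infty(s)$ is a product of $nn'$ operators
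attached to simple reflections. Each moves one inducing character $\chi$ of
$\sigma(m+s)$ past one inducing character $\chi'$ of $\sigma'$. Write
$\chi/\chi'=\sgn^e|\ |^z$, so that $z\in s+\Z$, and put $\varrho=\sqrt{1+y^2}$.
By the Iwasawa decomposition in the relevant $2\times2$ block, the operator
sends $f$ to
$$
\kappa\ \longmapsto\ \int_\R\varrho^{-z-1}
f\Bigl(\varrho^{-1}\begin{pmatrix}-y&1\\1&y\end{pmatrix}\kappa\Bigr)\,dy .
$$
Let $f$ have rational coefficients. The element $-1$ of the block acts on the
left by $(-1)^e$. So the value of $f$ in the integral is a sum of terms
$y^k\varrho^{-d}$ with $d\equiv e\pmod2$, each multiplied by a rational
polynomial in $\kappa$. The terms with $k$ odd integrate to zero. For even $k$,
$$
\int_\R y^k\varrho^{-z-1-d}\,dy
=\frac{\Gamma(\frac{k+1}2)\,\Gamma(\frac{z+d-k}2)}{\Gamma(\frac{z+d+1}2)}
\ \in\ \gamma(z+e)\,\Q(s),\qquad
\gamma(z):=\frac{\sqrt\pi\;\Gamma(\frac z2)}{\Gamma(\frac{z+1}2)} .
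$$
Modulo $\Q(s)^\times$, the factor $\gamma(z+e)$ depends only on the parity of
the integer $z+e-s$. Since $n$ is even, the characters $\chi$ come in pairs, one
for each $D_{\ell_i}$. For fixed $\chi'$, the two members of a pair give
opposite parities. As $\gamma(s)\gamma(s+1)=2\pi/s$, the product of all $nn'$
factors lies in $\pi^{nn'/2}\Q(s)$.
\end{proof}

\begin{prop}\label{prop:stokes}
Let $\xi\in H^b(Y_G,E)$. If $\xi_P=0$ and $\xi_Q\in H^b(I_Q\otimes E)$, then
$\xi_Q=0$.
\end{prop}

\begin{proof}
By (B) we can represent $\xi$ by a moderate closed form and write
$$
\xi_P=d\beta_P,\qquad\xi_Q=\zeta+d\beta_Q,
$$
with $\beta_P,\beta_Q$ moderate and $\zeta$ a cocycle for $I_Q\otimes E$. Put
$b^*=\dim Y_G-b$. Let $\alpha$ be any cocycle of degree $b^*-1$ for
$I_Q^\dual\otimes E^\dual$, and let $\phi=\Eis(\alpha)$. This is a closed form
on $Y_G$ with $\phi_Q=\alpha$. We work at a level $K_f\subset\GL_N(\hat\Z)$
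fixing all these forms. Wedge products include the contraction
$E^\dual\otimes E\to\C$.

Let $R\in\{P,Q\}$ have type $(n_1,n_2)$. Put
$h_R(g)=\frac1{n_1}\log|\det g_1|-\frac1{n_2}\log|\det g_2|$, where $(g_1,g_2)$
is the Levi part of $g$ in the Iwasawa decomposition. Let $\theta_R$ denote
summation over $R(\Q)\backslash G(\Q)$. Since $\phi$ has no other constant
terms, its Arthur truncation is
$$
\phi^T=\phi-\sum_{R=P,Q}\theta_R\bigl(1_{h_R>T}\,\phi_R\bigr).
$$
For large $T$ the sums are locally finite and $\phi^T$ is rapidly decreasing.
(See Arthur \cite[Lemma 1.4]{Ar}.) Choose a smooth function $\chi$ on $\R$ that
is $0$ below $T$ and $1$ above $T+1$. Put $\chi_R=\chi\circ h_R$ and
$$
\psi=\phi-\sum_R\theta_R(\chi_R\,\phi_R),\qquad\text{so that}\qquad
d\psi=-\sum_R\theta_R(d\chi_R\wedge\phi_R).
$$
The coefficients of $\phi_R$ are cusp forms on the Levi factor, so they
decrease rapidly on the slab $T\le h_R\le T+1$ of $Y_R$. Both $\psi-\phi^T$ and
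$d\psi$ unfold to these two slabs. Hence $\psi\wedge\xi$ and $d\psi\wedge\xi$ are
integrable. Apply (C), unfold, and average over the unipotent radicals:
$$
\int_{Y_P}d\chi_P\wedge\phi_P\wedge\xi_P+
\int_{Y_Q}d\chi_Q\wedge\alpha\wedge\xi_Q=0 .
$$
By (C) applied to $d\chi_R\wedge\phi_R\wedge\beta_R$ on $Y_R$, the terms
$d\beta_R$ contribute nothing. We are left with
$$
\int_{Y_Q}\chi'(h_Q)\;dh_Q\wedge\alpha\wedge\zeta=0 .
$$

The coefficients of $dh_Q$ are $K$-finite and left $Q(\A)$-invariant, so
$dh_Q\wedge\alpha$ is again a cocycle for $I_Q^\dual\otimes E^\dual$. In Iwasawa
coordinates, the last integral is a nonzero multiple of the product of
$\int_\R\chi'=1$ with an integral over $M_Q(\Q)\backslash M_Q(\A)^1$ and the
maximal compact subgroup. That integral is the invariant pairing of $I_Q^\dual$
with $I_Q$. So $\zeta$ is orthogonal to every $dh_Q\wedge\alpha$ under the
perfect Poincar\'e pairing (see \cite[Chapter I]{BW})
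$$
H^{b^*}(I_Q^\dual\otimes E^\dual)\times H^b(I_Q\otimes E)\longrightarrow\C .
$$
By (\ref{eqn:ind}) and the K\"unneth formula, $H^\bullet(I_Q^\dual\otimes E^\dual)$
is a free module over $\C\oplus\C\,dh_Q$. By duality its highest nonzero degree
is $b^*$. So every class of degree $b^*$ is of the form $dh_Q\wedge\alpha$, and
the class of $\zeta$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in H^b(I_P\otimes E)$. By Lemma~\ref{lem:coh} we may form the class
$\xi=\Eis(\tau v)-\tau\,\Eis(v)$ in $H^b(Y_G,E)$. By (\ref{eqn:const}) we have
$\xi_P=0$ and $\xi_Q=\tw A\,\tau v-\tau(Av)$, and the latter lies in
$H^b(\tw I_Q\otimes E)$. Proposition~\ref{prop:stokes}, applied to $\tau\iota$,
gives $\tw A\,\tau v=\tau(Av)$. By Lemmas~\ref{lem:coh} and~\ref{lem:local},
$$
\tw r\;\tw B\,\tau v=\tau(r)\,\tau(Bv)
=\frac{\tau(r)}{c_{-\eta}c'}\;\tw B\,t_Pv
=\tau(r)\,\frac{c_\eta}{c_{-\eta}}\;\tw B\,\tau v .
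$$
Choose $v$ with $\tw B\,\tau v\neq0$. Then (\ref{eqn:period}) gives
$\tw r=\tau(r)\,\bigl(\tw\Omega/\tau(\Omega)\bigr)^\eta$, which is the identity
$\mathcal R(\tau\iota)=\tau(\mathcal R(\iota))$.

If $\delta<0$, exchange $(P,\sigma(m))$ with $(Q,\sigma')$ in everything after
Lemma~\ref{lem:coh}. This replaces $\delta$ by $-\delta$, $\eta$ by $-\eta$, and
$r$ by $r^\dual=\Lambda^\dual(-m)/\Lambda^\dual(1-m)$. So $r^\dual\Omega^\eta$ is
equivariant. By (L1) we have $\Lambda(m)\neq0$ and
$\mathcal R(\iota)=q/(r^\dual\Omega^\eta)$, which is equivariant because
$\tw q=q$. Finally, the fixed field of $\Aut(\C/\iota(F))$ is $\iota(F)$, and
every automorphism of $\bar\Q$ extends to $\C$. This gives the last assertion.
\end{proof}

\end{document}
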